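\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bz}{\mathbf z}
\newcommand{\Cp}{C_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
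\newcommand{\nm}[1]{\lVert#1\rVert}

\title[Finite quotients of rigid polydiscs]{Finite quotients of rigid polydiscs need not be adic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we construct a continuous $C_p$-action on a closed
polydisc of dimension three, over a nonarchimedean field of characteristic
$p$, that has no quotient in the category of adic spaces.  In dimension four
the ring of invariants is not even sheafy.  Both dimensions are minimal among
normal affinoids.  For a class of ground fields that includes all discretely
valued fields and all fields with a countable dense subset, we determine
exactly the fields, groups and dimensions for which the quotient can fail to
be adic, or the invariant ring can fail to be sheafy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Hansen raised the problem of forming quotients of adic spaces by finite
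groups~\cite{Hansen}.  If $G$ acts on a sheafy Tate ring $A$ in which $|G|$ is
invertible, then $A^G$ is sheafy and its adic spectrum is the
quotient~\cite[Theorem~1.2]{Hansen}; he suggested that the hypothesis on
$|G|$ might be superfluous.  It can be dropped for perfectoid spaces
\cite[Theorem~1.4]{Hansen}, \cite[Theorem~5.8]{HansenJohansson}.  By work of
Zavyalov it can also be dropped when the space is locally of finite type over
a locally strongly noetherian analytic base and the action is linear over that
base~\cite[Theorem~1.3.3]{Zavyalov}.  (The global statements need suitable
affinoid neighborhoods of orbits.)  Fu and Sun~\cite[Theorem~1.1]{FuSun}
showed that it cannot be dropped in general: over every perfectoid field of
characteristic $p$ they found a geometrically normal sousperfectoid affinoid
with a non-adic $\Cp$-quotient.  Their ring has infinitely many variables and
is not noetherian.  Their theorem does not address whether the invariant ring
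is sheafy, or whether a categorical quotient exists among adic spaces.  We
show that all three properties can fail for an ordinary Tate algebra, and we
find the least dimensions for non-adic quotients and non-sheafy invariants.

Throughout, $X/G$ is the quotient in $v$-ringed spaces, that is, the orbit
space with the sheaf of invariant sections.  Nonarchimedean fields are
complete and nontrivially valued.  Groups act on affinoid algebras by
continuous ring automorphisms, which \emph{need not preserve the ground
field}.  For a nonarchimedean field $L$ of characteristic $p$ we consider the
condition
\begin{equation}\label{eq:star}\tag{$*$}
 \parbox{0.8\textwidth}{$L$ is discretely valued, or has a dense subfield
 that is countably generated over $L^p$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ be a nonarchimedean field of characteristic $p$ that satisfies
\eqref{eq:star} and has $[L:L^p]=\infty$.  Let $d\geq3$, let $R$ be the Tate
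algebra in $d$ variables over $L$, and put $X=\Spa(R,R^\circ)$.  Then $R$ is
sousperfectoid, and it carries a continuous $\Cp$-action, trivial on every
perfect subfield of $L$, with the following properties.
\begin{enumerate}
\item The origin is fixed, and its image in $X/\Cp$ has no affinoid
neighborhood.
\item The action has no categorical quotient in the category of adic spaces.
\item If $d\geq4$, then $R^{\Cp}$ is not sheafy.
\item If $L$ has a countable dense subset, then the points of $X/\Cp$ with no
affinoid neighborhood form exactly the image of a coordinate polydisc of
codimension two.
\end{enumerate}
\end{theorem}

For example, let $K$ be any perfectoid field of characteristic $p$ and let $L$
be the completion of $K(z_1,z_2,\ldots)$ for the Gauss norm.  We obtain a
$K$-linear action on a sousperfectoid $K$-algebra, as in~\cite{FuSun}, but the
algebra is now strongly noetherian, regular and factorial.  The fixed point is
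rational over $L$ rather than $K$; Remark~\ref{rem:pinched} gives (1)--(3) on
the ring of Fu and Sun as well.  Another example is $L=k((\pi))$ with
$[k:k^p]=\infty$, where even $R^\circ$ is noetherian.

The dimensions three and four are forced by a positive theorem.

\begin{theorem}\label{thm:positive}
Let a finite group $G$ act continuously on an affinoid algebra $A$ over any
nonarchimedean field.  Put $\kappa=2$ if $A$ is normal, $\kappa=1$ if $A$ is
reduced but not normal, and $\kappa=0$ otherwise.  If $\dim A\leq\kappa+1$,
then $A^G$ is sheafy.  If $\dim A\leq\kappa$, then $\Spa(A,A^\circ)/G$ is the
adic space $\Spa(A^G,(A^\circ)^G)$.
\end{theorem}

\begin{corollary}[The exact boundary]\label{cor:boundary}
Let $G$ be a finite group, and let $L$ be a nonarchimedean field that has
characteristic zero or satisfies \eqref{eq:star}.  Fix a row and a column of
the table below.  A $d$-dimensional $L$-affinoid algebra $A$ of the given
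kind, with a continuous $G$-action showing the given failure, exists if and
only if $L$ has positive characteristic $p$ dividing $|G|$, the degree
$[L:L^p]$ is infinite, and $d$ is in the given range.
\begin{center}\upshape
\begin{tabular}{l|cc}
 $A$ & $\Spa(A,A^\circ)/G$ not adic & $A^G$ not sheafy\\ \hline
 arbitrary & $d\geq1$ & $d\geq2$\\
 reduced & $d\geq2$ & $d\geq3$\\
 normal & $d\geq3$ & $d\geq4$\\
 smooth & $d\geq3$ & $d\geq4$
\end{tabular}
\end{center}
\end{corollary}

The construction starts from Nagarajan's involution of $k[[x,y]]$ with
non-noetherian invariants~\cite{Nagarajan}, extended to all primes by Giokas
and Singh~\cite{GiokasSingh}.  We borrow from it the device of moving a pair
of constants $(\alpha,\beta)$ by a multiple of $(y,-x)$, so that
$x\alpha+y\beta$ is invariant and can be used to move another pair.  By
Theorem~\ref{thm:positive}, an action on the bidisc cannot suffice.  We add
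parameters $T$ and arrange that, along $x=y=0$, commutators of the leading
terms of the action force the partial derivatives of every local invariant to
satisfy a prescribed countable list of linear equations over $L\la T\ra$.
Two-term equations produce invariant sections that rational localization
misses.  Detecting non-adicity by such sections, with a continuous functional,
is the method of~\cite{FuSun}.  Three-term equations destroy the sheaf
property.

Our action does not preserve $L$, which is why Zavyalov's theorem does not
apply.  Condition \eqref{eq:star} cannot be deleted from
Theorem~\ref{thm:main}, by Proposition~\ref{prop:field}.  We do not classify
the fields outside \eqref{eq:star} for which its conclusion holds.

Section~\ref{sec:localization} compares invariants with rational localization
and proves Theorem~\ref{thm:positive}.  The action is built in
Section~\ref{sec:construction}.  Section~\ref{sec:quotient} studies its local
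invariants and proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:boundary}.  It ends with a uniform sheafy ring that is not
stably uniform, and with the field just mentioned.

\section{Rational localization of invariants}\label{sec:localization}

Let $A$ be an affinoid algebra over a nonarchimedean field $L$, with a
continuous action of a finite group $G$.  Put $X=\Spa(A,A^\circ)$ and
$B=A^G$.  Then $B$ is a complete Tate ring, and the natural map
$X/G\to\Spa(B,B^\circ)$ is a homeomorphism~\cite[Theorem~1.2]{Hansen}.  We
freely use that ideals of $A$ are closed, that rational localizations of $A$
are flat, and that $A[U_1,\ldots,U_n]\to A\la U_1,\ldots,U_n\ra$ is flat.

\begin{definition}[Trace elements]
A \emph{trace element} is an element $\rho(1)$, where $\rho\colon A\to B$ is a
map satisfying
\begin{equation}\label{eq:trace}
 \delta\rho(a)=\sum_{g\in G}c_g\,g(a)\qquad(a\in A)
\end{equation}
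for some $c_g\in A$ and some nonzerodivisor $\delta\in A$.  Let $\ft$ be the
ideal of $A$ generated by the trace elements.
\end{definition}

Such a map $\rho$ is $B$-linear.  It is continuous because multiplication by
$\delta$ is a closed embedding.  These maps take the place of Hansen's
averaging operator.

\begin{lemma}\label{lem:height}
If $A$ is reduced, then $\ft$ lies in no minimal prime.  If $A$ is a normal
domain and $G$ acts faithfully, then $\ft$ also lies in no prime of height
one.
\end{lemma}

\begin{proof}
Let $A$ be reduced, let $\fp$ be a minimal prime, and let $\fc$ be the
intersection of the other minimal primes.  Let $G_\fp$ be the stabilizer of
$\fp$, and let $G_0$ be the kernel of its action on $A/\fp$.  Since
$\fc\cap\fp=0$, the group $G_0$ fixes $\fc$ pointwise.  Since
$\fc\not\subset\fp$, independence of characters gives $c\in\fc$ with
$\sum_{g\in G_\fp/G_0}g(c)\notin\fp$.  For $g\notin G_\fp$ we have
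$g(c)\in\fp$.  Hence $\rho(a)=\sum_{g\in G/G_0}g(ca)$ has $\rho(1)\notin\fp$.

Now let $A$ be a normal domain with faithful action and fraction field $F$,
and let $\fp$ have height one.  Let $O=\bigcap_gA_{g\fp}$ be the
semilocalization at its orbit.  Then $O^G=A_\fp\cap F^G$ is a discrete
valuation ring, and $O$ is its integral closure in the Galois extension
$F/F^G$.  So $O$ is finite free over $O^G$, and there is an $O^G$-linear map
$\rho_0\colon O\to O^G$ with $\rho_0(1)=1$.  It has the form
$a\mapsto\sum_gg(ca)$ with $c\in F$.  The $A$-submodule of $O$ generated by
$\rho_0(A)$ lies in $\sum_gg(c)A$, so it is finitely generated.  It is
therefore carried into $A$ by some $s\in A$ that lies in no conjugate of
$\fp$.  Put $b=\prod_gg(s)$.  Then $\rho=b\rho_0$ maps $A$ to $B$, satisfies
\eqref{eq:trace} after clearing denominators, and has $\rho(1)=b\notin\fp$.
\end{proof}

We need the following standard form of depth sensitivity for Koszul homology.
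A sequence is \emph{weakly regular} on a module if each term acts injectively
modulo the preceding terms.

\begin{lemma}\label{lem:depth}
Let $C$ be a module over a ring containing elements $\xi=(\xi_1,\ldots,\xi_n)$
and a sequence $P_1,\ldots,P_s$ that is weakly regular on $C$.  Suppose that
each $P_i$ acts nilpotently on $H_j(\xi;C)$ for all $j\geq j_0$.  Then
$H_j(\xi;C)=0$ whenever $j\geq j_0$ and $j>n-s$.
\end{lemma}

\begin{proof}
This is clear for $s=0$.  By the long exact sequence, $C/P_1C$ satisfies the
hypothesis for $P_2,\ldots,P_s$ and $j_0+1$.  For $j$ as stated, induction
gives $H_{j+1}(\xi;C/P_1C)=0$.  Thus $P_1$ is both injective and nilpotent on
$H_j(\xi;C)$.
\end{proof}

Put $\cA=A\la U_1,\ldots,U_n\ra$ and $\cB=B\la U_1,\ldots,U_n\ra=\cA^G$.  A
\emph{presentation} is a sequence $\xi=(\xi_1,\ldots,\xi_n)$ in $\cB$ such
that $H_j(\xi;\cA)=0$ for $j>0$ and $\cA/\xi\cA$ is a rational localization of
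$A$.  If $f_0,\ldots,f_n$ generate the unit ideal of $B$, then
$\xi_i=f_0U_i-f_i$ is a presentation.  Indeed, $f_0$ acts invertibly on
$H_j(\xi;A[U])$, this module vanishes for $j>0$ after inverting $f_0$, and
$\cA$ is flat over $A[U]$.

\begin{proposition}[The comparison map]\label{prop:comparison}
Let $e\geq0$ be an integer with $\dim A/\ft\leq e$, and let $\xi$ be a
presentation.  The map
\begin{equation}\label{eq:comparison}
 \cB/\xi\cB\longrightarrow(\cA/\xi\cA)^G,
\end{equation}
formed without closing the ideal $\xi\cB$, is injective if $e\leq1$ and
bijective if $e=0$.
\end{proposition}

\begin{proof}
For a $G$-module $N$, let $C(N)$ be the cokernel of
$N\to\prod_GN$, $a\mapsto(ga-a)_g$.  Put $C=C(\cA)$.  The exact sequence
\[
 0\longrightarrow\cB\longrightarrow\cA\longrightarrow\textstyle\prod_G\cA
 \longrightarrow C\longrightarrow0
\]
identifies $H_1(\xi;C)$ with the cokernel of \eqref{eq:comparison},
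$H_2(\xi;C)$ with its kernel, and $H_{j+2}(\xi;C)$ with $H_j(\xi;\cB)$ for
$j\geq1$.  We prove that $H_j(\xi;C)=0$ for $j>e$.  We may assume $n>e$.

Let $b=\rho(1)$ be a trace element.  Extend $\rho$ coefficientwise to a
$\cB$-linear map $\cA\to\cB$.  Its restriction to $\cB$ is multiplication by
$b$.  Hence $b$ kills the kernel of \eqref{eq:comparison}, and it kills
$H_j(\xi;\cB)$ for $j\geq1$.  If $f\in\cA$ is invariant modulo $\xi$, then
\eqref{eq:trace} gives $\delta\rho(f)\equiv\delta bf$ modulo $\xi$.  By
flatness we may cancel $\delta$, so $b$ kills the cokernel too.  Choose
finitely many trace elements generating $\ft$, and let $\fb\subset\cB$ be
generated by them and by $\xi$.  We have shown that $\fb$ kills $H_j(\xi;C)$
for every $j\geq1$.  Since $\cA$ is integral over $\cB$, we have
$\fb\cA\cap\cB\subset\sqrt\fb$.

The affinoid algebra $E=\cA/\fb\cA$ is a rational localization of $A/\ft$, so
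$\dim E\leq e$.  If $E=0$, then $\fb=\cB$ and we are done.  Otherwise its
reduction $\widetilde E=E^\circ/E^{\circ\circ}$ is a finitely generated
algebra of dimension at most $e$ over the residue field $k$ of $L$.  Nagata's
proof of Noether normalization uses only substitutions
$U_j\mapsto U_j+U_i^m$, and these define $G$-equivariant automorphisms of
$\cA$.  We may therefore assume that the images of all $U_i$ in
$\widetilde E$ are integral over $k[U_1,\ldots,U_e]$.  For a map of affinoid
algebras, finiteness is equivalent to integrality on reductions and to
integrality on power-bounded elements~\cite[Theorem~6.3.5/1]{BGR}.  Apply this
first to $\cA\to E$ and then to $A'=A\la U_1,\ldots,U_e\ra\to E$.  It follows
that $E^\circ$ is integral over $(A')^\circ$.  For each $i>e$ choose a monic
polynomial in $(A')^\circ[U_i]$ lying in $\fb\cA$, and let $P_i$ be the
product of its $G$-conjugates.  Then $P_i$ is an invariant monic polynomial in
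$(A')^\circ[U_i]$, and $P_i\in\sqrt\fb$.

Put $A''=A\la U_1,\ldots,U_{n-1}\ra$ and $m=\deg P_n$.  Weierstrass division
says that
\[
 \cA\oplus(A'')^m\longrightarrow\cA,\qquad
 (f,r_0,\ldots,r_{m-1})\longmapsto P_nf+\sum_jr_jU_n^j,
\]
is bijective.  This map is $G$-equivariant and $(A'')^G$-linear.  Applying the
additive functor $C(-)$ shows that $P_n$ is injective on $C$, with cokernel
$C(A'')^m$.  Repeating the argument, we find that $P_n,\ldots,P_{e+1}$ is
weakly regular on $C$.  Lemma~\ref{lem:depth} with $j_0=1$ and $s=n-e$
finishes the proof.
\end{proof}

\begin{corollary}\label{cor:criterion}
If $\dim A/\ft\leq1$, then $B$ is sheafy.  If $\dim A/\ft\leq0$, for instance
if $\ft=A$, then $X/G=\Spa(B,B^\circ)$.
\end{corollary}

\begin{proof}
Let $W\subset\Spa(B,B^\circ)$ be rational, with presentation
$\xi_i=f_0U_i-f_i$ and preimage $V\subset X$.  In both cases
\eqref{eq:comparison} is injective.  So $\xi\cB$ is closed, and
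$B'=\cO(W)=\cB/\xi\cB$ injects into $\cO_X(V)$.  If $\dim A/\ft\leq0$, then
$B'\to\cO_X(V)^G$ is a continuous bijection, hence a topological isomorphism.
This proves the second assertion.

For the first, it suffices to prove exactness of the augmented \v Cech complex
of each covering $W=\{|f|\leq1\}\cup\{|f|\geq1\}$ with $W$ rational and
$f\in B'$~\cite[Proposition~2.4.21]{KedlayaLiu}.  Exactness on the right
always holds.  Exactness on the left follows from $B'\subset\cO_X(V)$ and the
sheaf property on $X$.

Lift $f$ to $\tilde f\in\cB$.  The sequence $\xi'=(\xi,\,U-\tilde f,\,UU'-1)$
in $\cB\la U,U'\ra$ is a presentation, since its last two terms are weakly
regular on $\cO_X(V)[U,U']$.  In
\[
 \cB\la U,U'\ra/(\xi')\longrightarrow B'\la U^{\pm1}\ra/(U-f)
 \longrightarrow\cO_X(V\cap\{|f|=1\})
\]
the first map is surjective and the composite is injective.  Hence the second
map is injective, and the ideal $(U-f)$ is closed.  Suppose that
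$u\in B'\la U\ra$ and $u'\in B'\la U^{-1}\ra$ represent sections that agree on
the overlap.  By closedness, $u-u'=(U-f)(w+U^{-1}w')$ with $w\in B'\la U\ra$
and $w'\in B'\la U^{-1}\ra$.  The element
\[
 u-(U-f)w=u'+(1-fU^{-1})w'
\]
lies in $B'$ and restricts to both sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The space $X/G$ is the disjoint union of the quotients of some connected
components by their stabilizers, and $B$ is the corresponding product.  In the
normal case we may thus assume that $A$ is a domain and that the action is
faithful.  In all cases Lemma~\ref{lem:height} gives
$\dim A/\ft\leq\dim A-\kappa$, with $\dim0=-\infty$.  Now apply
Corollary~\ref{cor:criterion}.
\end{proof}

\begin{remark}[Finite $p$-degree]\label{rem:fogarty}
Suppose that $L$ has characteristic $p$ and $[L:L^p]<\infty$.  Then $A$ is
finite over $A^p$.  Fogarty proved that a noetherian ring with this property is
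finite over its invariants under any finite group~\cite{Fogarty}; see also
\cite[(9.6)]{Hashimoto}.  By the open mapping theorem $\cA$ is finite over
$\cB$, so $B$ is strongly noetherian by the Eakin--Nagata theorem.  For $W$
and $V$ as above, $\cO(W)$ is then flat over $B$ and
$\cO_X(V)=A\otimes_B\cO(W)$.  Invariants commute with flat base change, so $B$
is sheafy and $X/G=\Spa(B,B^\circ)$ in every dimension.
\end{remark}

\section{The polydisc and its cyclic action}\label{sec:construction}

From now on $L$ is as in Theorem~\ref{thm:main}.  To move the constants of a
Tate algebra we first need coordinates on $L$.  All multi-indices have finite
support.

\begin{lemma}[A topological $p$-basis]\label{lem:basis}
There are an infinite set $\bz\subset L^\circ$, containing an element $z_0$
with $0<|z_0|<1$, and a constant $M\geq1$ with the following property.  For
every power $\ell$ of $p$, each $f\in L$ has a unique expansion
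\begin{equation}\label{eq:expansion}
 f=\sum_{0\leq\nu_z<\ell}f_\nu\bz^\nu
\end{equation}
with $(f_\nu)$ a null family in $L^\ell$, and $|f_\nu|\leq M^\ell|f|$.
\end{lemma}

\begin{proof}
It suffices to treat $\ell=p$ with the bound $M|f|$, since iteration then
gives the bound $M^{1+p+\cdots+\ell/p}|f|$.  The set $\bz$ will be infinite
because $[L:L^p]=\infty$.  If $L$ is discretely valued, write $L=k((z_0))$.
Take $z_0$ together with a $p$-basis of $k$, and $M=|z_0|^{1-p}$.

Otherwise the value group of $L^p$ is dense, and there is a chain
$L^p=F_0\subset F_1\subset\cdots$ of extensions of degree $p$ with dense
union.  Each $F_n$ is complete.  Fix $\gamma_n\in(0,1)$ with
$\prod_n\gamma_n>0$.  Take an element of $F_{n+1}\setminus F_n$, subtract a
nearly best approximation in $F_n$, and rescale by an element of $L^p$.  This
gives a generator $z_n$ of $F_{n+1}/F_n$ with $|z_n|<1$ and distance at least
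$\gamma_n$ from $F_n$.

Let $\alpha$ be algebraic of degree less than $p$ over $F_n$.  Since $z_n$ is
purely inseparable over $F_n$, all conjugates of $\alpha$ have the same
distance from $z_n$.  Their mean lies in $F_n$, so $|z_n-\alpha|\geq\gamma_n$,
and hence $|z_n-\alpha|\geq\gamma_n\max(1,|\alpha|)$.  Factoring a polynomial
$Q$ of degree less than $p$ over $F_n$, we get
$|Q(z_n)|\geq\gamma_n^{p-1}\nm Q$ for the Gauss norm.  By induction, finite
sums \eqref{eq:expansion} with $\ell=p$ satisfy $|f_\nu|\leq M|f|$ for
$M=\prod_n\gamma_n^{1-p}$.  Completing gives the result.
\end{proof}

For a multi-index $\mu$ of total degree $|\mu|$, choose $\ell>|\mu|$ and put
\[
 D_\mu f=\sum_\nu f_\nu\binom\nu\mu\bz^{\nu-\mu}.
\]
By Lucas's congruence, $D_\mu$ is the unique continuous $L^\ell$-linear map
with $D_\mu\bz^\nu=\binom\nu\mu\bz^{\nu-\mu}$ for \emph{all} $\nu$.  In
particular it does not depend on $\ell$, and taking $\ell$ minimal gives
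$\nm{D_\mu}\leq M^{p|\mu|}$.  The $D_\mu$ commute, they satisfy
$D_\mu(fg)=\sum_{\mu'+\mu''=\mu}D_{\mu'}f\,D_{\mu''}g$, and
$(D_\mu f)_{|\mu|=j}$ is a null family for fixed $f$ and $j$.  All three
statements hold on the dense subring $L^\ell[\bz]$ for large $\ell$, and pass
to the limit.  We write $\partial_z$, for $z\in\bz$, for the operators of
order one.

Fix $r\geq1$, write $T=(T_1,\ldots,T_r)$, and give
\[
 S=L\la T,x,y\ra
\]
the Gauss norm.  Let $D_\mu$ act on coefficients.  Choose a power $\pi$ of
$z_0$ such that $\eta=M^p|\pi|$ is less than $M^{-1}$.  Call a ring
endomorphism $s$ of $S$ \emph{small} if it fixes $T,x,y$ and
$\nm{s-1}\leq\eta$ in operator norm.  Small endomorphisms are isometric, and a
composite of small endomorphisms is small.

\begin{lemma}[Substitution]\label{lem:substitution}
For each family $\varepsilon=(\varepsilon_z)_{z\in\bz}$ in $\pi S^\circ$ there
is a unique small endomorphism $s_\varepsilon$ with
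$s_\varepsilon(z)=z+\varepsilon_z$ for all $z$.  It is given by
\begin{equation}\label{eq:taylor}
 s_\varepsilon(f)=\sum_\mu(D_\mu f)\,\varepsilon^\mu,
\end{equation}
and $\nm{s_\varepsilon-s_{\varepsilon'}}\leq
M^p\sup_z\nm{\varepsilon_z-\varepsilon'_z}$.
\end{lemma}

\begin{proof}
The terms of degree $j$ in \eqref{eq:taylor} form a null family bounded by
$\eta^j\nm f$.  So the series converges, and by the product rule it defines a
small endomorphism.  The estimate follows from
$\nm{\varepsilon^\mu-(\varepsilon')^\mu}\leq
|\pi|^{|\mu|-1}\sup_z\nm{\varepsilon_z-\varepsilon'_z}$.  Suppose that two
small endomorphisms $s,s'$ agree on $\bz$.  For $f\in L$, write
$f_\nu=g_\nu^\ell$ in \eqref{eq:expansion}.  Then
\[
 \nm{sf-s'f}\leq\max_\nu\nm{sg_\nu-s'g_\nu}^\ell\leq(\eta M)^\ell|f|,
\]
which tends to zero as $\ell$ grows.  Hence $s=s'$.
\end{proof}

Choose distinct elements $\alpha_n,\beta_n,a_{n,1},a_{n,2},a_{n,3}$, for
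$n\geq0$, in $\bz\setminus\{z_0\}$, and put
\[
 P_n=x\alpha_n+y\beta_n,\qquad \theta_0=y^5,\qquad \theta_{n+1}=x^2y^2P_n.
\]

\begin{proposition}[The cyclic action]\label{prop:action}
Let $(h_{n,1},h_{n,2},h_{n,3})_{n\geq0}$ be any list of triples in
$L\la T\ra^\circ$.  There is a small automorphism $\sigma$ of $S$ with
$\sigma^p=1$ such that
\begin{equation}\label{eq:action}
\begin{aligned}
 \sigma(\alpha_n)&=\alpha_n+\pi y\theta_n,\\
 \sigma(\beta_n)&=\beta_n-\pi x\theta_n,\\
 \sigma(a_{n,i})&=a_{n,i}+\pi x^5P_n\,N(h_{n,i}),
\end{aligned}
\end{equation}
where $N(h)=\prod_{j=0}^{p-1}\sigma^j(h)$, and such that $\sigma$ fixes all
other elements of $\bz$.
\end{proposition}

\begin{proof}
For a family $c=(c_{n,i})$ in $S^\circ$, let $\sigma_c$ be the small
endomorphism given by these rules with $c_{n,i}$ in place of $N(h_{n,i})$.
Put $\Phi(c)_{n,i}=\prod_{j<p}\sigma_c^j(h_{n,i})$.  For the supremum norm on
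families, Lemma~\ref{lem:substitution} gives
\[
 \nm{\Phi(c)-\Phi(c')}\leq\nm{\sigma_c-\sigma_{c'}}\leq\eta\nm{c-c'}.
\]
So $\Phi$ has a fixed point $c$, and $\sigma=\sigma_c$ satisfies
\eqref{eq:action}.

Put $\Delta=\nm{\sigma c-c}$.  The identity
$\sigma N(h)-N(h)=(\sigma^ph-h)\prod_{0<j<p}\sigma^jh$ shows that
$\Delta\leq\nm{\sigma^p-1}$.  On the other hand, $\sigma$ fixes $\pi$, every
$P_n$, and hence every $\theta_n$.  With $\varepsilon_z=\sigma z-z$, the
element
\[
 \sigma^pz-z=\sum_{j<p}\sigma^j\varepsilon_z
 =\sum_{j<p}(\sigma^j\varepsilon_z-\varepsilon_z)
\]
therefore has norm at most $|\pi|\Delta$.  Since $\sigma^p$ is small,
Lemma~\ref{lem:substitution} yields
$\nm{\sigma^p-1}\leq\eta\Delta\leq\eta\nm{\sigma^p-1}$.  Thus $\sigma^p=1$.
\end{proof}

\begin{definition}[The examples]\label{def:examples}
Let $H\subset L\la T\ra^\circ$ be a countable set containing $T_1$.  If $L$
has a countable dense subset, choose $H$ dense.  Apply
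Proposition~\ref{prop:action} to a list consisting of
\begin{align}
 &(h^k,\pi^{mk},0)&&(h\in H,\ m,k\geq1),\label{eq:two-term}\\
 &(T_1^{k+1},T_2^{k+1},\pi^k)&&(k\geq1,\ \text{only if }r\geq2).
 \label{eq:three-term}
\end{align}
Put $I=(x,y)S$.  The automorphism $\sigma$ descends to each of
\[
 A_2=S,\qquad A_1=S/(y^7-x^8),\qquad A_0=S/I^7.
\]
\end{definition}

The algebra $A_\kappa$ has dimension $r+\kappa$.  The algebra $A_1$ is
reduced: it has basis $1,y,\ldots,y^6$ over $L\la T,x\ra$, so it embeds in
$L\la T,s\ra$ by $(x,y)\mapsto(s^7,s^8)$.  By \eqref{eq:taylor}, $\sigma$ is
the identity modulo $I$, so $N(h)\equiv h^p$ modulo $I$.  The same formula
shows that $\sigma$ fixes the closed subfield $K\subset L$ generated by $\pi$
and $\bigcap_\ell L^\ell$.  This field contains every perfect subfield of $L$.

\section{Local invariants and the non-adic quotient}\label{sec:quotient}

Let $A$ be any of $A_0,A_1,A_2$.  Put $X=\Spa(A,A^\circ)$, $B=A^{\Cp}$ and
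$\varpi=\pi^p$.  Let $Z\subset X$ be the polydisc $x=y=0$, with coordinate
ring $L\la T\ra$.  It is fixed pointwise.  A bar denotes restriction to $Z$,
or to an open subset of $Z$.

A bounded derivation $\delta$ of $L\la T\ra$ extends uniquely to a continuous
derivation of each rational localization $L\la T,U\ra/(f_0U_i-f_i)$.  One uses
the chain rule with $\delta(U_i)=(\delta f_i-U_i\delta f_0)/f_0$.  This
formula also shows that the $\partial_z$ are bounded on a given localization,
uniformly in $z$.

\begin{lemma}[The differential equations]\label{lem:equations}
Let $V\subset X$ be a $\Cp$-stable open subset, and let $Z'$ be a rational
subset of $Z$ contained in $V$.  Every $f\in\cO_X(V)^{\Cp}$ satisfies
\begin{equation}\label{eq:equations}
 \sum_{i=1}^3h_{n,i}^p\,\partial_{a_{n,i}}\bar f=0
 \quad\text{in }\cO_Z(Z')\qquad(n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Put $E_n=\sum_ih_{n,i}^p\partial_{a_{n,i}}$.  All increments in
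\eqref{eq:action} lie in $I^6$.  So \eqref{eq:taylor} gives, for $f\in S$,
\begin{equation}\label{eq:leading}
 \sigma f\equiv f+\pi\sum_{j=0}^6x^jy^{6-j}\delta_j(\bar f)\pmod{I^7},
\end{equation}
where
\begin{gather*}
 \delta_0=\partial_{\alpha_0},\qquad \delta_1=-\partial_{\beta_0},\qquad
 \delta_2=\sum_n\beta_n\partial_{\alpha_{n+1}},\qquad
 \delta_4=-\sum_n\alpha_n\partial_{\beta_{n+1}},\\
 \delta_3=\sum_n(\alpha_n\partial_{\alpha_{n+1}}
                -\beta_n\partial_{\beta_{n+1}}),\qquad
 \delta_5=\sum_n\beta_nE_n,\qquad \delta_6=\sum_n\alpha_nE_n.
\end{gather*}
The closed subspace of $X$ defined by $I^7$ is $\Cp$-stable and has ring of
sections $\cO_Z(Z')[x,y]/(x,y)^7$ over $Z'$.  Both sides of
\eqref{eq:leading} define continuous endomorphisms of this ring.  They agree
on $S/I^7$, so they are equal.  For an invariant section $f$ on $V$, it
follows that all seven derivations kill $\bar f$.  So do their iterated
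commutators.  Since derivations kill $p$th powers, we have
\[
 [\partial_{\beta_n},\delta_2]=\partial_{\alpha_{n+1}},\qquad
 [\partial_{\alpha_n},\delta_4]=-\partial_{\beta_{n+1}},\qquad
 [\partial_{\alpha_n},\delta_6]=E_n
\]
on $L\la T\ra$, and hence on $\cO_Z(Z')$.  Starting from $\delta_0$ and
$\delta_1$, induction shows that every $\partial_{\alpha_n}$ and
$\partial_{\beta_n}$ kills $\bar f$.  Therefore $E_n\bar f=0$.
\end{proof}

\begin{definition}[The missing sections]\label{def:sections}
Given $h\in H$ and $m\geq1$, put $t=N(h)$ and
$X_1=\{|t|\leq|\varpi|^m\}\subset X$.  Write $a_k,a'_k$ for the first two
variables $a_{n,1},a_{n,2}$ attached to the triple \eqref{eq:two-term}.  Set
\[
 v_k=a_k-(t/\varpi^m)^ka'_k,\qquad v=\sum_{j\geq1}\pi^jv_{j^2}.
\]
By \eqref{eq:action} each $v_k$ lies in $B$.  The $v_k$ are bounded in
$\cO_X(X_1)$, so $v\in\cO_X(X_1)^{\Cp}$.
\end{definition}

\begin{proposition}\label{prop:missing}
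Let $V\subset X$ be a $\Cp$-stable open subset.  Suppose that $V$ contains the
origin, or that $V$ meets $Z$ and $H$ is dense.  Then there are $h\in H$ and
$m\geq1$ such that $v$ has no expansion
\begin{equation}\label{eq:no-expansion}
 v=\sum_{i\geq0}f_i\,(t/\varpi^m)^i\quad\text{on }V\cap X_1
\end{equation}
with $(f_i)$ a null sequence in $\cO_X(V)^{\Cp}$.
\end{proposition}

\begin{proof}
Choose a classical point $c\in Z\cap V$ and a nonzero
$h_0\in L\la T\ra^\circ$ vanishing at $c$.  In the first case take the origin
and $h_0=T_1$.  Let $Z'\subset Z\cap V$ be a rational neighborhood of $c$, and
give the reduced affinoid algebra $\cO_Z(Z')$ its supremum norm.  By flatness
$h_0$ is a nonzerodivisor in it.  So there is $\omega>0$ with
$\nm{h_0w}\geq\omega\nm w$ for all $w$.  Choose $m$ with $|\pi|^m<\omega$, and
then $h\in H$ with $\nm{h-h_0}\leq|\pi|^m$.  We still have
$\nm{hw}\geq\omega\nm w$, and $Z''=Z'\cap X_1=Z'\cap\{|h|\leq|\pi|^m\}$
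contains $c$.

For $f\in\cO_X(V)^{\Cp}$, equation \eqref{eq:equations} reads
$h^{pk}\partial_{a_k}\bar f=-\varpi^{mk}\partial_{a'_k}\bar f$.  Hence on $Z'$
\[
 \nm{\partial_{a_k}\bar f}\leq C\gamma^k\nm{\bar f},\qquad
 \gamma=(|\pi|^m/\omega)^p<1,
\]
with $C$ independent of $f$ and $k$.  Suppose that \eqref{eq:no-expansion}
holds.  Restrict it to $Z''$, where $t/\varpi^m$ is a $p$th power of norm at
most one, and apply $\partial_{a_k}$ with $k=j^2$.  The left side becomes
$\pi^j$.  Thus $|\pi|^j\leq C\gamma^{j^2}\sup_i\nm{\bar f_i}$ for all $j$,
which is impossible.
\end{proof}

\begin{proposition}\label{prop:categorical}
The action on $X$ has no categorical quotient in adic spaces.  The same holds
in adic spaces over any nonarchimedean subfield of $K$.
\end{proposition}

\begin{proof}
Suppose that $q\colon X\to Y$ is one.  The invariant morphism
$X\to\Spa(K,K^\circ)$ makes $Y$ a space over $K$.  Let $W$ be an affinoid
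neighborhood of the image of the origin.  Take $h$ and $m$ from
Proposition~\ref{prop:missing} for $V=q^{-1}(W)$.

Let $Y_1$ and $Y_2$ be the adic spectra, taken with the rings of power-bounded
elements, of
\[
 K\la\tau/\varpi^m\ra\la u_1,u_2,\ldots\ra\quad\text{and}\quad
 K\la\tau,\varpi^m/\tau\ra\la u'_1,u'_2,\ldots\ra.
\]
A rational subset of either can be defined using finitely many variables.  Its
ring is then a Tate algebra in the remaining variables over a reduced affinoid
algebra, so it is uniform.  Stably uniform Tate rings are
sheafy~\cite[Theorem~7]{BV}, so $Y_1$ and $Y_2$ are adic spaces.  Glue them
along $|\tau|=|\varpi|^m$ by $u'_k=(\varpi^m/\tau)^ku_k$.  We obtain an adic
space $Y'$ in which $Y_1=\{|\tau|\leq|\varpi|^m\}$.

Put $X_2=\{|t|\geq|\varpi|^m\}\subset X$.  The assignments
\[
 \tau\longmapsto t,\qquad u_k\longmapsto v_k,\qquad
 u'_k\longmapsto(\varpi^m/t)^ka_k-a'_k
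\]
define invariant $K$-morphisms $X_1\to Y_1$ and $X_2\to Y_2$.  Indeed, the
images of the variables lie in the bounded subrings generated by $S^\circ$
together with $t/\varpi^m$ and $\varpi^m/t$, respectively.  The two morphisms
glue to an invariant morphism $X\to Y'$.  It factors through some
$\psi\colon Y\to Y'$, which is a $K$-morphism by uniqueness of factorizations.

The rational subset $W'=\{|\psi^*\tau|\leq|\varpi|^m\}$ of $W$ maps to $Y_1$.
So $\sum_j\pi^ju_{j^2}$ pulls back to a section on $W'$.  Every section on
$W'$ is a power series in $\psi^*\tau/\varpi^m$ whose coefficients form a null
sequence in $\cO_Y(W)$.  Pulling back by $q$ gives an expansion
\eqref{eq:no-expansion}, a contradiction.
\end{proof}

\begin{proposition}\label{prop:not-sheafy}
If $r\geq2$, then $B$ is not sheafy.
\end{proposition}

\begin{proof}
Put $t_i=T_i^p$.  Cover the rational subset $W=\{|t_1|\leq|\varpi|\}$ of
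$\Spa(B,B^\circ)$ by
\[
 W_1=W\cap\{|t_2|\leq|\varpi|\},\qquad W_2=W\cap\{|t_2|\geq|\varpi|\}.
\]
If $B$ were sheafy, the map $\cO(W)\to\cO(W_1)\times\cO(W_2)$ would be
injective with closed image, hence a topological embedding.  We exhibit an
unbounded sequence with bounded image.

Let $n$ be the index of the $k$th triple \eqref{eq:three-term}.  By
\eqref{eq:action}, the elements
\begin{gather*}
 b_k=\varpi^ka_{n,1}-t_1^{k+1}a_{n,3},\qquad
 b'_k=\varpi^ka_{n,2}-t_2^{k+1}a_{n,3},\\
 b''_k=t_2^{k+1}a_{n,1}-t_1^{k+1}a_{n,2}
\end{gather*}
lie in $B$.  They have norm at most one.  Put $w_k=(t_2/\varpi)^kb_k$.  This
sequence is bounded in $\cO(W_1)$.  It is bounded in $\cO(W_2)$ as well,
because $t_2$ is invertible there and
\[
 t_2w_k=b''_k+t_1(t_1/\varpi)^kb'_k.
\]

For $f\in B$, let $\lambda_k(f)\in L$ be the coefficient of the monomial
$t_2^k$ in $\partial_{a_{n,1}}\bar f\in L\la T\ra$.  Then $\lambda_k(t_1f)=0$
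and $\lambda_k(w_k)=1$.  Lemma~\ref{lem:equations} gives
\[
 t_1^{k+1}\partial_{a_{n,1}}\bar f+t_2^{k+1}\partial_{a_{n,2}}\bar f
 +\varpi^k\partial_{a_{n,3}}\bar f=0.
\]
Comparing coefficients of $t_1^{k+1}t_2^k$, we find
$|\lambda_k(f)|\leq M^p|\varpi|^k\nm f$.  The map
$\sum_if_iU^i\mapsto\lambda_k(f_0)$ on $B\la U\ra$ obeys the same bound, and
it kills the closure of the ideal $(\varpi U-t_1)$.  It therefore descends to
$\cO(W)$.  So the quotient norm of $w_k$ in $\cO(W)$ is at least
$M^{-p}|\varpi|^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=d-2$ and $R=A_2$.  Let $L'$ be the completed perfection of $L$.
Either $L$ is discretely valued, or $\bz$ is countable and $L'$ is a Banach
space of countable type over $L$.  In both cases the nonarchimedean
Hahn--Banach theorem gives a continuous $L$-linear retraction $L'\to L$.
Applying it to coefficients and discarding nonintegral exponents splits the
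inclusion of $R$ into the perfectoid ring
$L'\la T^{1/p^\infty},x^{1/p^\infty},y^{1/p^\infty}\ra$ as topological
$R$-modules.  Thus $R$ is sousperfectoid.

Let $W$ be an affinoid open subset of $X/\Cp$, with preimage $V$.  Then
$\{|t|\leq|\varpi|^m\}$ is rational in $W$ for all $h$ and $m$, and $v$ is a
section on it.  So $v$ always has an expansion \eqref{eq:no-expansion}.  By
Proposition~\ref{prop:missing}, $V$ does not contain the origin, and it does
not meet $Z$ if $H$ is dense.  This proves (1).  Assertions (2) and (3) are
Propositions~\ref{prop:categorical} and~\ref{prop:not-sheafy}.

For (4) it remains to show that $(X\setminus Z)/\Cp$ is adic.  Let $n$ index
the triple $(T_1,\pi,0)$.  Since $P_n=x\alpha_n$ where $y=0$, the stable
affinoids $\{|y|\geq|\pi|^j\}$ and $\{|xP_n|\geq|\pi|^j\}$, for $j\geq0$,
cover $X\setminus Z$.  On them put $w=\alpha_0/(\pi y^6)$ and
$w=a_{n,2}/(\pi\varpi x^5P_n)$, respectively.  Then $\sigma w=w+1$, so
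$\rho(a)=-\sum_{i<p}\sigma^i(w^{p-1}a)$ satisfies $\rho(1)=1$.
Corollary~\ref{cor:criterion} applies to each of these affinoids.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
The three conditions are necessary by \cite[Theorem~1.2]{Hansen},
Remark~\ref{rem:fogarty} and Theorem~\ref{thm:positive}, respectively.
Conversely, take $A=A_\kappa$ with $r=d-\kappa$, where $\kappa=0,1,2,2$ in the
four rows.  The proof of Theorem~\ref{thm:main}(1) applies to every
$A_\kappa$, so $X/\Cp$ is not adic for $r\geq1$.  By
Proposition~\ref{prop:not-sheafy}, $B$ is not sheafy for $r\geq2$.  Now embed
$\Cp$ in $G$.  The induced $G$-space $G\times^{\Cp}X$ is a finite disjoint
union of copies of $X$, and it has the same quotient and the same invariant
ring.
\end{proof}

\begin{remark}[The ring of Fu and Sun]\label{rem:pinched}
Let $K$ be a perfectoid field of characteristic $p$.  Conclusions (1)--(3)
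also hold for an action on the geometrically normal ring $K\la T,s\ra+sJ$
of~\cite{FuSun}, with its fixed $K$-point as origin.  Rename the countably
many variables that generate $J$ as $a_{n,i}$ and $y_n$.  Use the lists
\eqref{eq:two-term} and \eqref{eq:three-term} with $(T_1,T_2)=(T,s)$ and
$H=\{T\}$.  Let $\sigma$ fix $K,T,s,y_n$, and set
$\sigma(a_{n,i})=a_{n,i}+h_{n,i}^py_n$.  By
\cite[Lemmas~4.2 and~4.3]{FuSun}, the fixed point has a cofinal system of
neighborhoods lying over bidiscs in $(T,s)$, on which sections expand in the
variables $a_{n,i},y_n$.  Read $\partial_{a_{n,i}}\bar f$ as the coefficient
of $sa_{n,i}$ in $f$, a function on the bidisc.  These maps are uniformly
bounded and linear over the bidisc, and \eqref{eq:equations} is the vanishing
of the coefficient of $sy_n$ in $\sigma f-f$.  The proofs of
Propositions~\ref{prop:missing}--\ref{prop:not-sheafy} now apply, with
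$sa_{n,i}$ in place of $a_{n,i}$ and with these bidiscs in place of $Z'$ and
$Z''$.
\end{remark}

\subsection*{A sheafy byproduct}

In dimension three, $\Spa(B,B^\circ)$ is an adic space homeomorphic to the
non-adic quotient.  The ring $B$ bears on the question, raised
in~\cite{HansenKedlaya}, whether uniform sheafy Tate rings are stably uniform.
We do not assert that it is the first counterexample.

\begin{proposition}
For $d=3$, the ring $B=R^{\Cp}$ is a uniform sheafy normal domain that is not
stably uniform.
\end{proposition}

\begin{proof}
It is a uniform normal domain because $R$ is, and it is sheafy by
Theorem~\ref{thm:positive}.  Take $h$ and $m$ from
Proposition~\ref{prop:missing} for $V=X$, and let
$W=\{|t|\leq|\varpi|^m\}\subset\Spa(B,B^\circ)$.  Since $X_1\to W$ is
surjective, $|v_k|\leq1$ on $W$.  If $\cO(W)$ were uniform, the $v_k$ would be
bounded in it.  The series defining $v$ would then converge in $\cO(W)$, and
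this would give an expansion \eqref{eq:no-expansion}.
\end{proof}

\subsection*{The condition on the field}

The last example is in the spirit of Gabber's field with no continuous
Frobenius splitting, presented in~\cite{DattaMurayama}.  It also exploits the
failure of spherical completeness.

\begin{proposition}\label{prop:field}
There is a nonarchimedean field $L$ of characteristic $p$ with
$[L:L^p]=\infty$ such that every quotient of a closed unit polydisc over $L$
by a continuous action of a finite group is adic.
\end{proposition}

\begin{proof}
We construct an imperfect $L$ with no nonzero continuous derivation $L\to L$.
All valued fields below have value group $\mathbf R_{>0}$.  A \emph{nest} is a
decreasing sequence of closed balls whose radii are bounded away from zero.
Call an extension $F'/F$ \emph{mild} if every nest of $F$ with empty
intersection still has empty intersection in $F'$, and if no element of the
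residue field of $F$ acquires a new $p$th root.  Completions, composites and
increasing unions of mild extensions are mild.  A Gauss extension $F(w)$ is
mild.  To see this, write $f\in F(w)$ as $P/Q$, where $\nm Q=1$ and some
coefficient $Q_i$ equals one; then $|P_i-c|\leq|f-c|$ for all $c\in F$.

Let $(g_n)_{n\geq0}$ be a sequence in $F$ with strictly decreasing norms.
Give $F_n=F(e_0,\ldots,e_{n-1},b_n)$ the Gauss norm with $|e_j|^p=|g_j|$ and
$|b_n|=|g_n|$.  The rule
\begin{equation}\label{eq:pseudo-limit}
 b_n=b_{n+1}+g_n+e_n^p
\end{equation}
embeds $F_n$ isometrically in $F_{n+1}$, because the residue of $b_n/g_n$ is
transcendental over the residue field of $F(e_0,\ldots,e_{n-1})$.  The union
of the $F_n$ is mild over $F$.

Start with a field $L_0$ whose residue field is imperfect.  Obtain
$L_{\alpha+1}$ from $L_\alpha$ by performing this construction successively
for all such sequences in $L_\alpha$ and then completing.  At limit ordinals
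take unions.  Then $L=\bigcup_{\alpha<\omega_1}L_\alpha$ is complete,
imperfect, and mild over each $L_\alpha$.

Suppose that $\delta$ is a nonzero continuous derivation of $L$.  It is
$L^p$-linear, hence bounded, and we normalize $\nm\delta=1$.  Let $r_n$
decrease strictly to $1$, and choose $a_n$ with $|a_n|=r_n$ and
$|\delta a_n|>r_{n+1}$.  Inductively choose increasing ordinals $\alpha(n)$
and elements $g_n$ as follows.  The field $L_{\alpha(n)}$ is to contain $a_n$,
$\delta a_n$ and $s_n=\sum_{j<n}\delta g_j$.  Put $g_n=w_n^pa_n$, where
$w_n\in L_{\alpha(n)+1}$ has norm one and residue transcendental over the
residue field of $L_{\alpha(n)}$.  The balls with centers $s_n$ and radii
$r_n$ form a nest.  The center $s_{n+1}=s_n+w_n^p\delta a_n$ has distance
$|\delta a_n|>r_{n+1}$ from $L_{\alpha(n)}$.  So the nest has empty
intersection in $L_\alpha$ for $\alpha=\sup_n\alpha(n)$, and hence in $L$.
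But $(g_n)$ was treated in forming $L_{\alpha+1}$, and
\eqref{eq:pseudo-limit} gives $|\delta b_0-s_n|=|\delta b_n|\leq r_n$ for all
$n$.  This is a contradiction.

If $[L:L^p]$ were finite, every derivation of the imperfect field $L$ would be
continuous.  So $[L:L^p]=\infty$.  Let a finite group $G$ act continuously on
$R=L\la T_1,\ldots,T_d\ra$, and suppose that $g(L)\not\subset L$ for some
$g\in G$.  Among the nonconstant monomials occurring in elements of $g(L)$,
choose one of least degree.  Its coefficient in $g(f)$ defines a nonzero
continuous derivation from $L$ to $R/(T)$, where $L$ acts through $g$.  This
module is isomorphic to $R/g^{-1}(T)$, which is finite dimensional over $L$.
Some coordinate is then a nonzero continuous derivation of $L$, which is
impossible.  Thus $G$ preserves $L$.  The polydisc is of finite type over the
nonarchimedean field $L^G$, the action is $L^G$-linear, and the quotient is
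adic by~\cite[Theorem~1.3.3]{Zavyalov}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis},
Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{BV}
K.~Buzzard and A.~Verberkmoes, \emph{Stably uniform affinoids are sheafy},
J. Reine Angew. Math. \textbf{740} (2018), 25--39.

\bibitem{DattaMurayama}
R.~Datta and T.~Murayama, \emph{Tate algebras and Frobenius non-splitting of
excellent regular rings}, arXiv:2003.13714.

\bibitem{Fogarty}
J.~Fogarty, \emph{K\"ahler differentials and Hilbert's fourteenth problem for
finite groups}, Amer. J. Math. \textbf{102} (1980), 1159--1175.

\bibitem{FuSun}
X.-M.~Fu and T.~Sun, \emph{Finite quotients of sousperfectoid adic spaces need
not be adic}, arXiv:2608.10481.

\bibitem{GiokasSingh}
A.~Giokas and A.~K.~Singh, \emph{On an example of Nagarajan},
arXiv:2211.09230.

\bibitem{Hansen}
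D.~Hansen, \emph{Quotients of adic spaces by finite groups}, preprint.

\bibitem{HansenJohansson}
D.~Hansen and C.~Johansson, \emph{Perfectoid Shimura varieties and the
Calegari--Emerton conjectures}, arXiv:2011.03951.

\bibitem{HansenKedlaya}
D.~Hansen and K.~S.~Kedlaya, \emph{Sheafiness criteria for Huber rings},
preprint.

\bibitem{Hashimoto}
M.~Hashimoto, \emph{Equivariant class group. III. Almost principal fiber
bundles}, arXiv:1503.02133.

\bibitem{KedlayaLiu}
K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations},
Ast\'erisque \textbf{371} (2015).

\bibitem{Nagarajan}
K.~R.~Nagarajan, \emph{Groups acting on Noetherian rings}, Nieuw Arch. Wisk.
(3) \textbf{16} (1968), 25--29.

\bibitem{Zavyalov}
B.~Zavyalov, \emph{Quotients of admissible formal schemes and adic spaces by
finite groups}, Algebra Number Theory \textbf{18} (2024), no.~3, 409--475.

\end{thebibliography}

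\end{document}
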